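\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\GP}{\mathcal{GP}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\Db}{\mathbf{D}^b}
\newcommand{\Kb}{\mathbf{K}^b}
\newcommand{\Mod}{\mbox{-}\mathrm{Mod}}
\DeclareMathOperator{\Gpd}{Gpd}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title{Gorenstein projective dimension beyond Frobenius functors}
\author{Claude}
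\date{Autonomous unpublished manuscript}
\subjclass[2020]{18G25, 18G20, 18G80, 16E65, 13D05}
\keywords{Frobenius functor, Gorenstein projective dimension, change of rings, faithfully flat descent}

\begin{abstract}
By a theorem of Chen and Ren, the Gorenstein projective dimension is invariant under faithful Frobenius functors. We extend this theorem in two directions. For triangle functors between bounded derived categories, we replace the Frobenius condition by a generation condition on the right adjoint, and obtain two-sided bounds together with a converse. For module categories, we prove the invariance under a class of faithfully flat bimodules. In particular, the Gorenstein projective dimension over any commutative ring is unchanged by a faithfully flat extension of finite projective dimension. An example shows that descent fails for general faithfully flat extensions.
\end{abstract}

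\maketitle

\section{Introduction}

The Gorenstein projective dimension \cite{AB, Hol} refines the projective dimension, but its behaviour under a change of rings is harder to control. To show that a functor preserves Gorenstein projective objects, one applies it to a totally acyclic complex. To show that it reflects them, one has to construct such a complex.

Chen and Ren carry out this construction for a faithful Frobenius functor $F\colon \A\rightarrow \B$ between abelian categories with enough projective objects. They obtain $\Gpd_\A(X)=\Gpd_\B(FX)$ for all $X$; see \cite[Theorem~3.2]{CR}. Their proof uses that $F$ is exact and faithful, and that it has an exact right adjoint $G$ with ${\rm add}\, G(\PP(\B))=\PP(\A)$, where $\PP$ denotes the projective objects; see \cite[Proposition~3.7]{CR}. The recent refinement to $n$-torsionfree objects by Zhao \cite{Zhao} has the same hypotheses.

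Several results are known outside this setting. Criteria for triangle functors to preserve Gorenstein projectivity are given in \cite{HP, OPS}. There are change of rings formulas for quasi-Gorenstein homomorphisms of local rings \cite{AF} and for regular sequences \cite{BM}. Finitely generated modules over module-finite algebras are treated in \cite{LR}, and functor categories in \cite{Kva}. For flat base change over commutative noetherian rings we refer to \cite{CH, CSW}, and for the Gorenstein flat and injective dimensions under faithfully flat base change to \cite{CKL}. This leads to the question of which part of the Frobenius condition is really needed.

Our first result says that the equality ${\rm add}\, G(\PP(\B))=\PP(\A)$ only has to hold up to cones; see Theorem~\ref{thm:main}. We consider a triangle functor $F\colon \Db(\A)\rightarrow \Db(\B)$, which need not come from an exact functor or preserve the finiteness of projective dimension. The main hypotheses are that the objects in $G(\PP(\B))$ have finite projective dimension, and that they build $\PP(\A)$ in a bounded number of steps. The conclusion is
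$$\Gpd_\A(X)-b\;\leq\; \Gpd_\B(FX)\;\leq\; \Gpd_\A(X)+a$$
for all $X$, with explicit constants and without assuming that either dimension is finite. The theorem of Chen and Ren is the case of one step with $a=b=0$. If $\Gpd_\B(FGQ)\leq 0$ for all projective $Q$, then our hypotheses are also necessary, with the same constants. As an application, we determine the module-finite algebras over a commutative noetherian ring for which restriction of scalars preserves and reflects finite Gorenstein projective dimension of arbitrary modules; see Corollary~\ref{cor:noether}.

Our second result concerns module categories. It keeps the equality of dimensions, and replaces generation by faithful flatness; see Theorem~\ref{thm:flat}. It covers all faithful Frobenius functors between module categories. It also gives
$$\Gpd_R(X)=\Gpd_S(S\otimes_R X)$$
for any ring homomorphism $R\rightarrow S$ such that $S$ is faithfully flat on both sides and $\pd({_RS})<\infty$. No noetherian or coherence hypothesis is made. In particular, Gorenstein projectivity over arbitrary commutative rings is local for the Zariski and the fppf topologies. The hypothesis on $\pd({_RS})$ cannot be omitted. By modifying a recent construction of Zhang \cite{Zhang}, we obtain a module of infinite Gorenstein projective dimension that becomes Gorenstein projective over a faithfully flat commutative extension; see Example~\ref{exm:counter}.

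Section~2 contains a criterion for finite Gorenstein projective dimension. The two theorems are proved in Sections~3 and~4. The appendix adapts the Raynaud--Gruson descent of projectivity to the noncommutative setting of Section~4.

\section{Complexes of finite Gorenstein projective dimension}

In this section, we fix the notation and show that the finiteness of the Gorenstein projective dimension can be checked by approximation; see Proposition~\ref{prop:approx}.

All abelian categories below have enough projective objects. For such a category $\A$, we write $\PP(\A)$ for the class of projective objects, and ${^\perp\PP(\A)}$ for the class of objects $M$ with $\Ext^{\geq 1}_\A(M, \PP(\A))=0$. A complex $T$ of projective objects is \emph{totally acyclic} if $T$ and all $\Hom_\A(T,P)$ with $P\in\PP(\A)$ are acyclic. The cocycles of such complexes form the class $\GP(\A)$ of \emph{Gorenstein projective} objects.

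We use the following facts freely; see \cite[Section~2]{Hol} and \cite[Lemma~3.1]{CR}.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item We have $\PP(\A)\subseteq \GP(\A)\subseteq {^\perp\PP(\A)}$. Extensions, direct summands and kernels of epimorphisms of objects in $\GP(\A)$ stay in $\GP(\A)$.
\item An object $M$ lies in $\GP(\A)$ precisely when it has a coresolution by projective objects whose cocycles, including $M$, lie in ${^\perp\PP(\A)}$.
\item An object has a resolution of length at most $n$ by objects of $\GP(\A)$ precisely when its $n$-th syzygy lies in $\GP(\A)$.
\item An object of ${^\perp\PP(\A)}$ with finite projective dimension is projective.
\end{enumerate}
\end{lem}

Let $\Db(\A)$ be the bounded derived category, with suspension $\Sigma$. The objects isomorphic to bounded complexes of projective objects form a thick subcategory $\Kb(\PP(\A))$. We abbreviate an exact triangle as $Y\rightarrow X\rightarrow Z$. We then call $X$ an \emph{extension} of $Y$ and $Z$, and $Y$ the \emph{fibre} of $X\rightarrow Z$. By the octahedral axiom, the fibre of $g\circ f$ is an extension of the fibres of $f$ and $g$; the same holds for cones. For $X\in \Db(\A)$, set
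\begin{align*}
h(X)&=\sup\{i \mid H^{-i}(X)\neq 0\},\\
e(X)&=\sup\{i\mid \Hom(X,\Sigma^iP)\neq 0 \mbox{ for some } P\in\PP(\A)\},
\end{align*}
where $\sup\emptyset=-\infty$.

Choose a bounded above projective resolution $P^\bullet$ of $X$. For an integer $n\geq h(X)$, let $\Omega^nX$ be the cokernel of $P^{-n-1}\rightarrow P^{-n}$. Up to projective direct summands, it does not depend on the resolution. Brutal truncation gives an exact triangle
\begin{equation}\label{equ:trunc}
\sigma^{>-n}P^\bullet\longrightarrow X\longrightarrow \Sigma^n\Omega^nX.
\end{equation}
It yields $\Ext^i_\A(\Omega^nX,P)\simeq \Hom(X,\Sigma^{n+i}P)$ for $i\geq 1$, and therefore
\begin{equation}\label{equ:perp}
\Omega^nX\in {^\perp\PP(\A)}\quad\Longleftrightarrow\quad e(X)\leq n.
\end{equation}
An exact triangle $Y\rightarrow X\rightarrow Z$ is represented by a degreewise split exact sequence of projective resolutions. For $n\geq \max\{h(Y),h(Z)\}$, the snake lemma gives an exact sequence
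\begin{equation}\label{equ:horse}
0\longrightarrow \Omega^nY\longrightarrow \Omega^nX\longrightarrow \Omega^nZ\longrightarrow 0.
\end{equation}

The \emph{Gorenstein projective dimension} of $X$ is
$$\Gpd_\A(X)=\inf\{n\in\mathbb{Z}\mid n\geq h(X),\ \Omega^nX\in\GP(\A)\};$$
compare \cite{Vel}. For a nonzero object of $\A$, this is the usual number by Lemma~\ref{lem:basic}(3). The zero object is the only one of dimension $-\infty$, and ``finite'' will mean ``less than $+\infty$''.

The next lemma is well known for modules; compare \cite{CFH, Vel}.

\begin{lem}\label{lem:Gpd}
Let $X\in\Db(\A)$ and $n\in\mathbb{Z}$.
\begin{enumerate}
\item Each of $h$, $e$ and $\Gpd_\A$ increases by one under $\Sigma$. The objects on which it is at most $n$ are closed under extensions and direct summands.
\item If $\Gpd_\A(X)\leq n$, there is an exact triangle $Y\rightarrow X\rightarrow \Sigma^nP$ with $P\in\PP(\A)$ and $\Gpd_\A(Y)\leq n-1$.
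\item If $\Gpd_\A(X)$ is finite, then for each $m\in\mathbb{Z}$ there is an exact triangle $Y\rightarrow X\rightarrow V$ with $V\in\Kb(\PP(\A))$ and $\Gpd_\A(Y)\leq m$.
\item If $\Gpd_\A(X)$ is finite, then $h(X)\leq e(X)=\Gpd_\A(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) is clear for $h$ and $e$. For $\Gpd_\A$, use (\ref{equ:horse}) and Lemma~\ref{lem:basic}(1).

For (2), take an exact sequence $0\rightarrow\Omega^nX\rightarrow P\rightarrow M\rightarrow 0$ with $P\in\PP(\A)$ and $M\in\GP(\A)$. The fibre $Y$ of the composite $X\rightarrow\Sigma^n\Omega^nX\rightarrow\Sigma^nP$ is an extension of $\sigma^{>-n}P^\bullet$ and $\Sigma^{n-1}M$. Both have dimension at most $n-1$. Iterating (2) gives (3).

For (4), we may assume that $\Gpd_\A(X)=n\in\mathbb{Z}$. Then $h(X)\leq n$, and $e(X)\leq n$ by (\ref{equ:perp}). If $e(X)<n$, the morphism $X\rightarrow\Sigma^nP$ in (2) vanishes. Then $X$ is a direct summand of $Y$, which contradicts (1).
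\end{proof}

The first half of the following proof is the classical argument for infinitely torsionfree objects; compare \cite{AB} and \cite[Section~2]{Zhao}.

\begin{prop}\label{prop:approx}
Let $X\in\Db(\A)$. Assume that for each $m\in\mathbb{Z}$ there is an exact triangle $Y\rightarrow X\rightarrow Z$ with $h(Y)\leq m$, $e(Y)\leq m$ and $\Gpd_\A(Z)$ finite. Then $\Gpd_\A(X)$ is finite.
\end{prop}

\begin{proof}
Set $\XX_0={^\perp\PP(\A)}$. Let $\XX_{k+1}$ consist of the objects $M$ admitting an exact sequence $0\rightarrow M\rightarrow P\rightarrow M'\rightarrow 0$ with $P\in\PP(\A)$ and $M'\in\XX_k$. All these classes are contained in $\XX_0$.

For a projective object $Q$, we have $M\in\XX_k$ if and only if $M\oplus Q\in\XX_k$. Only the ``if'' part for $k\geq 1$ needs a proof. Take $0\rightarrow M\oplus Q\rightarrow P\rightarrow M'\rightarrow 0$ with $M'\in\XX_{k-1}$. Since $\Ext^1_\A(M',Q)=0$, the projection onto $Q$ extends to $P$. So $P/Q$ is projective, and $0\rightarrow M\rightarrow P/Q\rightarrow M'\rightarrow 0$ is exact.

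We claim that $\bigcap_k\XX_k\subseteq \GP(\A)$. Let $M$ belong to the intersection, and take exact sequences $0\rightarrow M\rightarrow P_k\rightarrow M_k\rightarrow 0$ with $P_k$ projective and $M_k\in\XX_k$. The pushout of $P_0\leftarrow M\rightarrow P_k$ is isomorphic both to $P_k\oplus M_0$ and to $P_0\oplus M_k$. Hence $M_0$ belongs to the intersection as well. Repeating this step, we obtain a coresolution as in Lemma~\ref{lem:basic}(2), which proves the claim.

We now turn to $X$. Composing $X\rightarrow Z$ with a morphism $Z\rightarrow V$ from Lemma~\ref{lem:Gpd}(3), we may assume that $Z\in\Kb(\PP(\A))$ in each of the given triangles. Any one of them shows that $e(X)$ is finite. Fix an integer $n\geq\max\{h(X),e(X)\}$.

Let $k\geq 1$, and take the triangle for $m=n-k$. As $Z$ is an extension of $X$ and $\Sigma Y$, we have $h(Z)\leq n$ and $e(Z)\leq n$. By (\ref{equ:perp}) and Lemma~\ref{lem:basic}(4), the object $\Omega^nZ$ is projective. By (\ref{equ:horse}), the objects $\Omega^nX$ and $\Omega^nY$ agree up to projective direct summands. But $\Omega^nY$ is a $k$-th syzygy of $\Omega^{m}Y$, which lies in $\XX_0$ by (\ref{equ:perp}). Hence $\Omega^nX\in\XX_k$ for all $k$, and the claim gives $\Gpd_\A(X)\leq n$.
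\end{proof}

\section{Gorenstein functors and Gorenstein projective dimension}

In this section, we prove the two-sided bound and its converse, and apply them to ring homomorphisms.

We call a triangle functor $F\colon\Db(\A)\rightarrow\Db(\B)$ \emph{admissible} if it has the following two properties.
\begin{enumerate}
\item[(A1)] There is an integer $c$ with $h(X)-c\leq h(FX)\leq h(X)+c$ for all $X$.
\item[(A2)] For each $Q\in\PP(\B)$, there are an object $GQ\in\Db(\A)$ and a natural isomorphism $\Hom(F(-),Q)\simeq\Hom(-,GQ)$.
\end{enumerate}
A faithful exact functor $\A\rightarrow\B$ satisfies (A1) with $c=0$. If it has an exact right adjoint, then the adjunction passes to the derived categories, and (A2) holds.

The partial right adjoint $G$ in (A2) extends to $\Kb(\PP(\B))$. Indeed, we set $G\Sigma^iQ=\Sigma^iGQ$. If $V$ is the cone of $V'\rightarrow V''$, and $GV'$ and $GV''$ exist, let $GV$ be the cone of the induced morphism $GV'\rightarrow GV''$. The two counits extend to a morphism of triangles, and its third component $FGV\rightarrow V$ is a counit by the five lemma.

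For a class $\mathcal{S}$ of objects in $\Db(\A)$, let $\langle\mathcal{S}\rangle_1={\rm add}\,\mathcal{S}$ be its closure under finite direct sums and direct summands. Let $\langle\mathcal{S}\rangle_{l+1}$ consist of the direct summands of objects $E$ occurring in exact triangles $E'\rightarrow E\rightarrow E''$ with $E'\in\langle\mathcal{S}\rangle_l$ and $E''\in\langle\mathcal{S}\rangle_1$. No suspensions are added in this process.

Let $a,b\in\mathbb{Z}$. An admissible functor $F$ is called a \emph{Gorenstein functor with bounds $(a,b)$} if the following conditions hold.
\begin{enumerate}
\item[(G1)] $\Gpd_\B(FP)\leq a$ for each $P\in\PP(\A)$.
\item[(G2)] $GQ\in\Kb(\PP(\A))$ for each $Q\in\PP(\B)$.
\item[(G3)] $\PP(\A)\subseteq\langle\Sigma^iGQ\mid Q\in\PP(\B),\ i\geq -b\rangle_l$ for some $l\geq 1$.
\end{enumerate}
The name is suggested by Example~\ref{exm:rings}(1). Our main theorem is the following.

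\begin{thm}\label{thm:main}
Let $F\colon\Db(\A)\rightarrow\Db(\B)$ be an admissible functor, and let $a,b\in\mathbb{Z}$.
\begin{enumerate}
\item If $F$ is a Gorenstein functor with bounds $(a,b)$, then every $X\in\Db(\A)$ satisfies
\begin{equation}\label{equ:main}
\Gpd_\A(X)-b\;\leq\;\Gpd_\B(FX)\;\leq\;\Gpd_\A(X)+a.
\end{equation}
In particular, $\Gpd_\A(X)$ is finite if and only if $\Gpd_\B(FX)$ is finite.
\item Assume that $\Gpd_\B(FGQ)\leq 0$ for all $Q\in\PP(\B)$. If {\rm (\ref{equ:main})} holds for every $X\in\Db(\A)$, then $F$ is a Gorenstein functor with bounds $(a,b)$.
\end{enumerate}
\end{thm}

\begin{proof}
In (1), the two dimensions are finite simultaneously by Proposition~\ref{prop:finite} below. When they are finite, they equal $e(X)$ and $e(FX)$, and Lemma~\ref{lem:e} applies. Statement (2) is Proposition~\ref{prop:converse}.
\end{proof}

For exact adjoint pairs, the result can be stated without derived categories.

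\begin{cor}\label{cor:exact}
Let $F\colon\A\rightarrow\B$ be a faithful exact functor with an exact right adjoint $G$, and let $d\geq 0$. Assume that the objects of $G(\PP(\B))$ have finite projective dimension, and that each $P\in\PP(\A)$ admits an exact sequence
$$0\longrightarrow P\longrightarrow E^0\longrightarrow\cdots\longrightarrow E^d\longrightarrow 0$$
with all $E^i\in{\rm add}\,G(\PP(\B))$. Then every $X\in\A$ satisfies
$$\Gpd_\B(FX)\leq\Gpd_\A(X)\leq\Gpd_\B(FX)+d.$$
The first inequality is an equality for all $X$ if and only if every $M\in\A$ of finite projective dimension with $FM$ projective is itself projective.
\end{cor}

\begin{proof}
Since $G$ is exact, $F$ preserves projective objects. So $F$ is a Gorenstein functor with bounds $(0,d)$, which gives the inequalities. The ``only if'' part follows from Lemma~\ref{lem:basic}(4).

For the ``if'' part, assume that $\Gpd_\B(FX)\leq n$. Then $\Gpd_\A(X)$ is finite, so there is an exact triangle $Y\rightarrow X\rightarrow V$ with $V\in\Kb(\PP(\A))$ and $\Gpd_\A(Y)\leq n-1$. By (\ref{equ:main}), we have $\Gpd_\B(FY)\leq n-1$, and thus $\Gpd_\B(FV)\leq n$. Hence $h(V)\leq n$, and $F\Omega^nV=\Omega^nFV$ is projective by Lemma~\ref{lem:basic}(4). By assumption, $\Omega^nV$ is projective. So $\Gpd_\A(V)\leq n$, and then $\Gpd_\A(X)\leq n$.
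\end{proof}

\begin{rem}
(1) By \cite[Corollary~2.2]{CR}, a faithful Frobenius functor satisfies the hypotheses of Corollary~\ref{cor:exact} with $d=0$. The case $d=0$ thus contains \cite[Theorem~3.2 and Proposition~3.7]{CR}. Passing to opposite categories gives the versions of our results for the Gorenstein injective dimension.

(2) Condition (G3) cannot be omitted. Let $\A$ be the category of complexes of vector spaces concentrated in degrees $\leq 0$. Let $F$ forget the differential, with values in nonpositively graded vector spaces. The right adjoint of $F$ is exact and takes values in contractible complexes, which are projective in $\A$. So (A1), (A2), (G1) and (G2) hold. A nonzero stalk complex in degree $-n$ has projective dimension $n$. Hence a direct sum $X$ of such complexes over all $n\geq 0$ has $\Gpd_\A(X)=\infty$, although $FX$ is projective.
\end{rem}

\begin{lem}\label{lem:e}
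Let $F$ be a Gorenstein functor with bounds $(a,b)$. Then $e(X)-b\leq e(FX)\leq e(X)+a$ for every $X\in\Db(\A)$.
\end{lem}

\begin{proof}
Let $P\in\PP(\A)$ and $Q\in\PP(\B)$. For $j>a$, condition (G1) gives
$$\Hom_\A(P,H^j(GQ))\simeq\Hom(P,\Sigma^jGQ)\simeq\Hom(FP,\Sigma^jQ)=0.$$
So $H^j(GQ)=0$ for $j>a$. By (G2), the object $GQ$ is then isomorphic to a bounded complex of projective objects concentrated in degrees $\leq a$. Consequently, $\Hom(FX,\Sigma^iQ)\simeq\Hom(X,\Sigma^iGQ)$ vanishes for $i>e(X)+a$. This is the second inequality.

For the first one, let $j>e(FX)+b$. Then $\Hom(X,\Sigma^j(-))$ vanishes on $\Sigma^iGQ$ for all $i\geq -b$. By (G3), it vanishes on $\PP(\A)$.
\end{proof}

The next proposition is the core of the theorem. As in \cite{CR}, we transport approximations from $\B$ to $\A$ by adjunction. A single such step no longer produces an approximation by projective objects. We therefore compose $l$ steps and use the ghost lemma, which goes back to \cite{Kel}. Condition (G3) plays a role similar to that of descendability in \cite{Mat}.

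\begin{prop}\label{prop:finite}
Let $F$ be a Gorenstein functor and $X\in\Db(\A)$. Then $\Gpd_\A(X)$ is finite if and only if $\Gpd_\B(FX)$ is finite.
\end{prop}

\begin{proof}
Let $a,b,c,l$ be as in the definitions. Denote by $\mathcal{T}$ the triangulated subcategory of objects $X$ with $\Gpd_\B(FX)$ finite. It contains $\Kb(\PP(\A))$ by (G1).

Assume that $\Gpd_\A(X)$ is finite. For $m\in\mathbb{Z}$, take $Y\rightarrow X\rightarrow V$ as in Lemma~\ref{lem:Gpd}(3). Then $h(FY)\leq m+c$ and $e(FY)\leq m+a$, while $\Gpd_\B(FV)$ is finite. Since $m$ is arbitrary, Proposition~\ref{prop:approx} gives $X\in\mathcal{T}$.

For the converse, we first note that every $X\in\mathcal{T}$ satisfies
\begin{equation}\label{equ:T}
e(X)<\infty\quad\mbox{and}\quad h(X)\leq e(X)+a+c.
\end{equation}
Indeed, we have $e(X)\leq e(FX)+b$ and $h(X)-c\leq h(FX)\leq e(FX)\leq e(X)+a$.

We claim that for $X\in\mathcal{T}$ with $e(X)\leq n$, there is an exact triangle $Y\rightarrow X\rightarrow\Sigma^nP$ with $P\in\PP(\A)$ and $e(Y)\leq n-1$.

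Set $\mathcal{S}=\{\Sigma^iGQ\mid Q\in\PP(\B),\ i\geq n-b\}$, so that $\Sigma^n\PP(\A)\subseteq\langle\mathcal{S}\rangle_l$. Put $X_0=X$, and suppose that $X_k\in\mathcal{T}$ is given. By Lemma~\ref{lem:Gpd}(3), there is a morphism $v_k\colon FX_k\rightarrow V_k$ with $V_k\in\Kb(\PP(\B))$ whose fibre has Gorenstein projective dimension less than $n-b$. Then every morphism $FX_k\rightarrow\Sigma^iQ$ with $Q\in\PP(\B)$ and $i\geq n-b$ factors through $v_k$. Complete the adjoint of $v_k$ to an exact triangle
$$X_{k+1}\stackrel{u_k}\longrightarrow X_k\longrightarrow GV_k.$$
By (G2), we have $GV_k\in\Kb(\PP(\A))$, and thus $X_{k+1}\in\mathcal{T}$. By adjunction, every morphism $f$ from $X_k$ to an object of $\langle\mathcal{S}\rangle_1$ factors through $GV_k$, so that $f\circ u_k=0$.

It follows by induction on $j$ that $f\circ u_k\circ\cdots\circ u_{k+j-1}=0$ for all $k$ and all $f\colon X_k\rightarrow E$ with $E\in\langle\mathcal{S}\rangle_j$. For the induction step, we may assume that there is a triangle $E'\rightarrow E\rightarrow E''$ with $E'\in\langle\mathcal{S}\rangle_{j-1}$ and $E''\in\langle\mathcal{S}\rangle_1$. Then $f\circ u_k$ factors through $E'$, and the induction hypothesis applies.

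Let $w\colon X\rightarrow W$ be the morphism to the cone of $u_0\circ\cdots\circ u_{l-1}$. By the octahedral axiom, we may take $W$ to be a bounded complex of projective objects. By the previous paragraph, every morphism $X\rightarrow\Sigma^nP'$ with $P'\in\PP(\A)$ factors through $w$. Since $e(X)\leq n$, we have $\Hom(X,\sigma^{<-n}W)=0$. So $w$ lifts to $\sigma^{\geq -n}W$, and we may assume that $W$ is concentrated in degrees $\geq -n$. Put $P=W^{-n}$. As $\Hom(\sigma^{>-n}W,\Sigma^nP')=0$, every morphism $X\rightarrow\Sigma^nP'$ factors through the composite $X\rightarrow W\rightarrow\Sigma^nP$.

Let $Y$ be the fibre of this composite. For $j\geq n$, consider the exact sequence
$$\Hom(\Sigma^nP,\Sigma^jP')\rightarrow\Hom(X,\Sigma^jP')\rightarrow\Hom(Y,\Sigma^jP')\rightarrow\Hom(\Sigma^{n-1}P,\Sigma^jP').$$
The last term vanishes. The first map is surjective for $j=n$, and its target vanishes for $j>n$. Hence $e(Y)\leq n-1$, as claimed.

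The object $Y$ lies in $\mathcal{T}$ again, so the claim can be iterated. For each $m$, we obtain an exact triangle $Y\rightarrow X\rightarrow V$ with $V\in\Kb(\PP(\A))$, $Y\in\mathcal{T}$ and $e(Y)\leq m$. By (\ref{equ:T}), we also have $h(Y)\leq m+a+c$. Proposition~\ref{prop:approx} now shows that $\Gpd_\A(X)$ is finite.
\end{proof}

\begin{prop}\label{prop:converse}
Let $F$ be an admissible functor with $\Gpd_\B(FGQ)\leq 0$ for all $Q\in\PP(\B)$. If {\rm (\ref{equ:main})} holds for all $X\in\Db(\A)$, then {\rm (G1)--(G3)} hold.
\end{prop}

\begin{proof}
We may assume that $\A\neq 0$; then $a+b\geq 0$. Condition (G1) is immediate.

For $Q\in\PP(\B)$, we have $\Gpd_\A(GQ)\leq b$. Take an exact triangle $Y\rightarrow GQ\rightarrow V$ with $V\in\Kb(\PP(\A))$ and $\Gpd_\A(Y)<-a$. Then $\Gpd_\B(FY)<0$, so that $\Hom(Y,GQ)\simeq\Hom(FY,Q)=0$. Hence $GQ$ is a direct summand of $V$, which proves (G2).

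For (G3), consider any $X$ with $\Gpd_\B(FX)\leq n$. Take an exact triangle $Y\rightarrow FX\stackrel{v}\rightarrow\Sigma^nQ$ as in Lemma~\ref{lem:Gpd}(2). Write $v=\varepsilon\circ Ff$, where $f\colon X\rightarrow\Sigma^nGQ$ is the adjoint of $v$ and $\varepsilon\colon\Sigma^nFGQ\rightarrow\Sigma^nQ$ is the counit. Let $X'$ and $Y'$ be the fibres of $f$ and $\varepsilon$. Our assumption on $FGQ$ gives $\Gpd_\B(Y')\leq n$. The octahedral axiom gives an exact triangle $FX'\rightarrow Y\rightarrow Y'$. Therefore $\Gpd_\B(FX')\leq n-1$.

Now start with $X_0=P\in\PP(\A)$ and set $l=a+b+1$. The construction yields exact triangles
$$X_{k+1}\longrightarrow X_k\longrightarrow\Sigma^{a-k}GQ_k\qquad(0\leq k<l)$$
with $\Gpd_\B(FX_{k+1})\leq a-k-1$. By (\ref{equ:main}), we have $\Gpd_\A(X_l)\leq -1$. So the composite $X_l\rightarrow P$ vanishes, and $P$ is a direct summand of its cone. This cone lies in $\langle\Sigma^iGQ\mid Q\in\PP(\B),\ i\geq -b\rangle_l$.
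\end{proof}

We apply Theorem~\ref{thm:main} to restriction of scalars. Rings are nonzero, and modules are left modules unless stated otherwise. We write $\Gpd_R$ for the dimension in the category $R\Mod$ of all $R$-modules.

\begin{cor}\label{cor:rings}
Let $R\rightarrow S$ be a ring homomorphism. Assume that ${_RS}$ has a resolution by finitely generated projective modules, and that $a=\Gpd_R(S)$ is finite. Set $\omega=\RHom_R(S,R)\in\Db(S\Mod)$.
\begin{enumerate}
\item If $\omega$ and $S$ generate the same thick subcategory, then there is an integer $b$ such that $\Gpd_S(X)-b\leq\Gpd_R(X)\leq\Gpd_S(X)+a$ for all $X\in\Db(S\Mod)$.
\item If $\Sigma^a\omega$ is isomorphic to a finitely generated projective generator of $S\Mod$, then $\Gpd_R(X)=\Gpd_S(X)+a$ for all $X\in\Db(S\Mod)$.
\end{enumerate}
\end{cor}

\begin{proof}
Restriction is admissible with $GQ=\RHom_R(S,Q)$, and satisfies (G1). By the assumption on ${_RS}$, we have $G(R^{(I)})\simeq\omega^{(I)}$ for any set $I$. In (1), the complex $\omega$ is perfect, so (G2) holds. Moreover, $S\in\langle\Sigma^i\omega\mid i\geq -b\rangle_l$ for some $b$ and $l$. Applying the triangle functors $(-)^{(I)}$ gives (G3). In (2), we may take $b=-a$ and $l=1$.
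\end{proof}

For finitely generated modules, the property in the next corollary is studied in \cite{LR}; compare also \cite{AF}.

\begin{cor}\label{cor:noether}
Let $R$ be a commutative noetherian ring and $S$ a module-finite $R$-algebra. Then the following statements are equivalent.
\begin{enumerate}
\item For every $S$-module $X$, $\Gpd_S(X)$ is finite if and only if $\Gpd_R(X)$ is finite.
\item $\Gpd_R(S)$ is finite, and $\omega=\RHom_R(S,R)$ is perfect over both $S$ and $S^{\rm op}$.
\end{enumerate}
In particular, statement {\rm (1)} is left-right symmetric.
\end{cor}

\begin{proof}
In both cases $\Gpd_R(S)$ is finite. By \cite[Theorem~4.2.6]{Chr}, a finitely generated $R$-module is Gorenstein projective if and only if it is totally reflexive. So ${_RS}$ has a finite resolution $M_\bullet$ by totally reflexive modules, and the biduality morphism $S\rightarrow\RHom_R(\omega,R)$ is invertible. Hence $\RHom_R(-,R)$ interchanges ${_SS}$ with $\omega_S$, and ${_S\omega}$ with $S_S$. It follows that $\omega_S$ is perfect if and only if ${_SS}$ lies in the thick subcategory generated by ${_S\omega}$. Thus (2) implies (1) by Corollary~\ref{cor:rings}.

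Assume (1), and set
$$a=\sup\{\Gpd_R(M)\mid \Gpd_S(M)\leq 0\},\qquad b=\sup\{\Gpd_S(M)\mid\Gpd_R(M)\leq a\},$$
where $M$ runs over $S$-modules. Both classes of modules are closed under direct sums. So $a$ and $b$ are finite by (1), and they are clearly nonnegative.

Let $X\in\Db(S\Mod)$, and consider the triangle (\ref{equ:trunc}) over $S$. If $\Gpd_S(X)\leq n$, it gives $\Gpd_R(X)\leq n+a$. If $\Gpd_R(X)\leq n$, it gives $\Gpd_R(\Omega^nX)\leq a$. Then $\Gpd_S(\Omega^nX)\leq b$, and so $\Gpd_S(X)\leq n+b$. Hence restriction satisfies (\ref{equ:main}).

For a projective $R$-module $Q$, the complex $\RHom_R(S,Q)$ is represented over $R$ by $\Hom_R(M_\bullet,R)\otimes_RQ$. The latter consists of Gorenstein projective modules in nonnegative degrees, so Theorem~\ref{thm:main}(2) applies. By (G2), the complex ${_S\omega}$ is perfect, as its cohomology is finitely generated. By (G3), the compact object ${_SS}$ lies in the localizing subcategory generated by the compact object ${_S\omega}$. It therefore lies in the thick subcategory generated by ${_S\omega}$; see \cite[Lemma~2.2]{Nee92}. This proves (2).
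\end{proof}

\begin{exm}\label{exm:rings}
(1) Let $\Lambda$ be a finite dimensional algebra over a field $k$, with self-injective dimension $d<\infty$ on both sides. Let $R$ be any $k$-algebra and $S=\Lambda\otimes_kR$. The right adjoint of restriction is $\Hom_k(\Lambda,k)\otimes_k-$, and Corollary~\ref{cor:exact} gives $\Gpd_R(X)\leq\Gpd_S(X)\leq\Gpd_R(X)+d$; compare \cite{Kva}. For $R=k$, both bounds are attained.

(2) Let $x$ be a central non-zerodivisor of a ring $R$ which is not a unit. For $S=R/(x)$, we have $\omega\simeq\Sigma^{-1}S$. We recover the formula $\Gpd_R(X)=\Gpd_S(X)+1$ of \cite{BM}.

(3) Let $R$ be a ring, and let $\Delta$ be a finite normal subgroup of a group $\Gamma$. Let $T$ be a complete resolution of $\mathbb{Z}$ by finitely generated free $\mathbb{Z}\Delta$-modules. Both $T$ and $\Hom_{\mathbb{Z}\Delta}(T,\mathbb{Z}\Delta)$ are contractible over $\mathbb{Z}$. Over $\mathbb{Z}\Delta$, free left or right $R\Gamma$-modules are induced from abelian groups. It follows that $R\Gamma\otimes_{\mathbb{Z}\Delta}T$ is totally acyclic, with $S=R[\Gamma/\Delta]$ as a cocycle. Moreover, $\Hom_{R\Gamma}(S,R\Gamma)\simeq(R\Gamma)^\Delta\simeq S$. Therefore
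$$\Gpd_{R\Gamma}(X)=\Gpd_{R[\Gamma/\Delta]}(X)$$
for every $R[\Gamma/\Delta]$-module $X$. Unless $|\Delta|$ is invertible in $R$, the inflation functor does not preserve projective modules, so that \cite[Proposition~3.7]{CR} does not apply to it.
\end{exm}

\section{Faithfully flat bimodules and Gorenstein projective modules}

In this section, we prove an equality of Gorenstein projective dimensions without assuming (G3). We then show that faithful flatness alone does not suffice.

Let $R$ and $S$ be rings. Let $M$ be an $S$-$R$-bimodule which is finitely generated projective over $S$, and let $N=\Hom_S(M,S)$ be the dual $R$-$S$-bimodule. We call $M$ a \emph{faithfully flat bimodule} if both $M_R$ and ${_RN}$ are faithfully flat. In this case,
$$F=M\otimes_R-\colon R\Mod\rightleftarrows S\Mod\colon G=N\otimes_S-$$
is an adjoint pair of exact functors, both of which preserve flat modules. The functor $F$ is faithful and preserves projective modules.

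\begin{thm}\label{thm:flat}
Let ${_SM_R}$ be a faithfully flat bimodule with dual $N$. Assume one of the following conditions:
\begin{enumerate}
\item[(a)] $\pd({_RN})$ is finite;
\item[(b)] over both $R$ and $S$, we have $\Ext^{\geq 1}(Y,H)=0$ whenever $Y$ is Gorenstein projective and $H$ is flat.
\end{enumerate}
Then $\Gpd_R(X)=\Gpd_S(M\otimes_RX)$ for every $X\in\Db(R\Mod)$.
\end{thm}

\begin{proof}
We have $h(FX)=h(X)$ and $\Omega^nFX=F\Omega^nX$. So it suffices to apply Proposition~\ref{prop:flat} below to the modules $\Omega^nX$.
\end{proof}

\begin{rem}
Case (a) covers every faithful Frobenius functor $F\colon R\Mod\rightarrow S\Mod$. By the Eilenberg--Watts theorem, we have $F\simeq M\otimes_R-$, and $M_R$ is faithfully flat. The right adjoint $\Hom_S(M,-)$ preserves colimits, so ${_SM}$ is finitely generated projective. Finally, ${_RN}$ is a projective generator by \cite[Corollary~2.2]{CR}.
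\end{rem}

\begin{cor}\label{cor:fppf}
Let $R\rightarrow S$ be a ring homomorphism such that $S_R$ and ${_RS}$ are faithfully flat and $\pd({_RS})$ is finite. Then $\Gpd_R(X)=\Gpd_S(S\otimes_RX)$ for every $R$-module $X$.

This applies to every faithfully flat homomorphism of finite presentation between commutative rings. In particular, if $f_1,\dots,f_n$ generate the unit ideal of a commutative ring $R$, then
$$\Gpd_R(X)=\max_i\,\Gpd_{R_{f_i}}(X_{f_i}).$$
\end{cor}

\begin{proof}
Take $M={_SS_R}$. A finitely presented algebra is countably presented as a module, and a countably presented flat module has projective dimension at most one \cite{Laz}. For the last assertion, take $S=\prod_iR_{f_i}$.
\end{proof}

\begin{rem}
By the recent preprint \cite{HLZ}, Gorenstein projective modules over a commutative noetherian ring are projectively coresolved Gorenstein flat. Such modules are left Ext-orthogonal to flat modules \cite[Section~4]{SS}. Granting the result of \cite{HLZ}, case (b) thus applies to every faithfully flat homomorphism of commutative noetherian rings, of any Krull dimension. Nothing else in this paper depends on \cite{HLZ}.
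\end{rem}

The unit $\eta$ of $(F,G)$ satisfies $\eta_X=\eta_R\otimes_RX$, where $\eta_R\colon R\rightarrow N\otimes_SM$ is a morphism of $R$-$R$-bimodules. The following lemma needs neither (a) nor (b).

\begin{lem}\label{lem:pure}
For every right $R$-module $U$, the map $U\otimes_R\eta_R\colon U\rightarrow U\otimes_RN\otimes_SM$ is injective. For every flat $R$-module $H$, the map $\eta_H$ is injective with flat cokernel.
\end{lem}

\begin{proof}
By a triangular identity, $\eta_N$ is a split monomorphism. So $U\otimes_R\eta_R$ becomes injective under the faithful exact functor $-\otimes_RN$, and is therefore injective. If $H$ is flat, then $U\otimes_R\eta_H$ is injective for all $U$. Thus $H$ is a pure submodule of the flat module $GFH$, and the quotient is flat.
\end{proof}

We now assume (a) or (b). In case (a), let $\HH(R)$ and $\HH(S)$ be the classes of flat modules of finite projective dimension. In case (b), let them be the classes of all flat modules. These classes contain the projective modules, and are closed under finite direct sums and direct summands. We have
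$$F(\HH(R))\subseteq\HH(S)\quad\mbox{and}\quad G(\HH(S))\subseteq\HH(R).$$
Over either ring, $\HH$ is contained in the class $\GP^\perp$ of modules $Z$ with $\Ext^{\geq 1}(Y,Z)=0$ for all Gorenstein projective $Y$. So $\Hom(T,H)$ is acyclic whenever $T$ is totally acyclic and $H\in\HH$.

Denote by $\UU$ the class of $S$-modules $U$ admitting an exact sequence $0\rightarrow U\rightarrow H\rightarrow Y\rightarrow 0$ with $H\in\HH(S)$ and $Y$ Gorenstein projective. It contains all Gorenstein projective $S$-modules.

\begin{lem}\label{lem:U}
Let $Y$ be a Gorenstein projective $S$-module.
\begin{enumerate}
\item If $U\oplus H_1\simeq H_2\oplus Y$ with $H_1,H_2\in\HH(S)$, then $U\in\UU$.
\item If $0\rightarrow U\rightarrow Z\rightarrow Y\rightarrow 0$ is exact with $U\in\UU$ and $Z\in\GP^\perp$, then $Z\in\HH(S)$.
\item If $Y\in\HH(S)$, then $Y$ is projective.
\end{enumerate}
\end{lem}

\begin{proof}
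Fix an exact sequence $0\rightarrow Y\rightarrow Q\rightarrow Y'\rightarrow 0$ with $Q$ projective and $Y'$ Gorenstein projective. If $Y\in\HH(S)$, it splits. This proves (3).

In (1), we obtain an exact sequence $0\rightarrow U\oplus H_1\rightarrow H_2\oplus Q\rightarrow Y'\rightarrow 0$. The projection onto $H_1$ extends to $H_2\oplus Q$. Hence $(H_2\oplus Q)/H_1$ lies in $\HH(S)$, and it contains $U$ with quotient $Y'$.

In (2), take $0\rightarrow U\rightarrow H\rightarrow Y''\rightarrow 0$ as in the definition of $\UU$. The pushout of $Z\leftarrow U\rightarrow H$ is isomorphic both to $Z\oplus Y''$ and to $H\oplus Y$. So the identity of $Z$ factors through $H\oplus Y$. Since any morphism $Y\rightarrow Z$ extends to $Q$, the module $Z$ is a direct summand of $H\oplus Q$.
\end{proof}

A complex of flat modules is \emph{pure acyclic} if it is acyclic with flat cocycles. We need two results of Neeman, which hold over any ring; see \cite[Proposition~8.1 and Theorem~8.6]{Nee08}.
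\begin{enumerate}
\item[(N1)] Every cochain map from a complex of projective modules to a pure acyclic complex of flat modules is null-homotopic.
\item[(N2)] For every complex $C$ of flat modules, there is a cochain map $T\rightarrow C$ with pure acyclic cone, where $T$ is a complex of projective modules.
\end{enumerate}

Step~1 below is the construction of \cite[Proposition~3.7]{CR}; compare also \cite[Section~6]{CKL}. Here it only gives a complex of flat modules. The remaining steps replace this complex by a totally acyclic one.

\begin{prop}\label{prop:flat}
Under the hypotheses of Theorem~\ref{thm:flat}, an $R$-module $X$ is Gorenstein projective if and only if $FX$ is.
\end{prop}

\begin{proof}
Let $T$ be a totally acyclic complex over $R$. Then $FT$ is an acyclic complex of projective modules. For a projective $S$-module $Q$, the complex $\Hom_S(FT,Q)\simeq\Hom_R(T,GQ)$ is acyclic, since $GQ\in\HH(R)$. This gives the ``only if'' part. From now on, assume that $FX$ is Gorenstein projective.

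\emph{Step 1. There is an acyclic complex $C$ with terms in $\HH(R)$ such that $Z^0(C)=X$, the terms in negative degrees are projective, and $Z^k(FC)\in\UU$ for all $k$.}

Set $X_0=X$. Given $X_k$ with $FX_k\in\UU$, take an exact sequence
$$0\longrightarrow FX_k\stackrel{v}\longrightarrow H\longrightarrow Y\longrightarrow 0$$
with $H\in\HH(S)$ and $Y$ Gorenstein projective. Set $C^k=GH$, and let $f\colon X_k\rightarrow C^k$ be the adjoint of $v$. Then $v=\varepsilon_H\circ Ff$, where $\varepsilon$ is the counit. So $Ff$ is injective, and hence so is $f$. Let $X_{k+1}$ be its cokernel. The identity of $FX_k$ and $\varepsilon_H$ induce a morphism between the short exact sequences given by $Ff$ and $v$. It yields an exact sequence
$$0\longrightarrow FGH\longrightarrow FX_{k+1}\oplus H\longrightarrow Y\longrightarrow 0,$$
which splits because $FGH\in\HH(S)$. By Lemma~\ref{lem:U}(1), we have $FX_{k+1}\in\UU$. We obtain $C$ by splicing $C^0\rightarrow C^1\rightarrow\cdots$ with a projective resolution of $X$. For $k<0$, the module $Z^k(FC)$ is a syzygy of $FX$, and thus lies in $\UU$.

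\emph{Step 2. There are a totally acyclic complex $T'$ over $S$ and a cochain map $s\colon T'\rightarrow FC$ whose cone $D$ is acyclic with cocycles in $\HH(S)$.}

Choose a totally acyclic complex $T'$ with $Z^0(T')=FX$ which agrees with $FC$ in negative degrees. Since $FC^k\in\GP^\perp$, the identity in negative degrees extends, degree by degree, to a cochain map $s$. Its cone $D$ is acyclic with terms in $\HH(S)$. In sufficiently negative degrees it agrees with the cone of an identity map, so $Z^k(D)$ is projective for $k\ll 0$. As $\GP^\perp$ is closed under cokernels of monomorphisms, all $Z^k(D)$ lie in $\GP^\perp$. Now apply Lemma~\ref{lem:U}(2) to the exact sequences
$$0\longrightarrow Z^k(FC)\longrightarrow Z^k(D)\longrightarrow Z^{k+1}(T')\longrightarrow 0.$$

\emph{Step 3. Take $t\colon T\rightarrow C$ as in {\rm (N2)}, with cone $L$. Then $FT$ is totally acyclic, and $FL$ is homotopy equivalent to $D$.}

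The maps $Ft\colon FT\rightarrow FC$ and $s\colon T'\rightarrow FC$ both have pure acyclic cones. By (N1), both $FT$ and $T'$ represent the functor $\Hom(-,FC)$ on the homotopy category of complexes of projective $S$-modules. So there is a homotopy equivalence $u\colon FT\rightarrow T'$ with $s\circ u$ homotopic to $Ft$. Both assertions follow.

\emph{Step 4. The complex $T$ is totally acyclic.}

It is acyclic, since $C$ and $L$ are. Let $P$ be a projective $R$-module. Set $H_0=P$, and let $H_{k+1}$ be the cokernel of $\eta_{H_k}\colon H_k\rightarrow GFH_k$. By Lemma~\ref{lem:pure} and induction, all $H_k$ lie in $\HH(R)$. Setting $I^k=GFH_k$, we obtain a pure acyclic complex
$$0\longrightarrow P\longrightarrow I^0\longrightarrow I^1\longrightarrow\cdots,$$
which is a form of the Amitsur complex. By (N1), the complex $\Hom_R(T,P)$ is quasi-isomorphic to the total Hom complex $\Hom_R(T,I)$.

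By Step~3, each $\Hom_R(T,I^k)\simeq\Hom_S(FT,FH_k)$ is acyclic. Hence so is $\Hom_R(T,\sigma^{\leq n}I)$ for each $n$. These complexes form a tower with surjective transition maps and inverse limit $\Hom_R(T,I)$. The limit of such a tower of acyclic complexes is acyclic; see \cite[Theorem~3.5.8]{Wei}. Thus $\Hom_R(T,P)$ is acyclic.

\emph{Step 5. The module $X$ is Gorenstein projective.}

The exact sequence $0\rightarrow C\rightarrow L\rightarrow\Sigma T\rightarrow 0$ of acyclic complexes gives an exact sequence
\begin{equation}\label{equ:last}
0\longrightarrow X\longrightarrow Z^0(L)\longrightarrow Z^1(T)\longrightarrow 0,
\end{equation}
where $Z^0(L)$ is flat and $Z^1(T)$ is Gorenstein projective. Applying $F$, we see that $Z^0(FL)=FZ^0(L)$ is Gorenstein projective.

By Step~3, the identity of $FL$ is homotopic to a cochain map that factors through $D$. Restricting to cocycles, we infer that the identity of $Z^0(FL)$ factors through $Z^0(D)\oplus FL^{-1}$. So $Z^0(FL)$ lies in $\HH(S)$, and it is projective by Lemma~\ref{lem:U}(3). By Proposition~\ref{prop:RG}, the flat module $Z^0(L)$ is projective. Now (\ref{equ:last}) and Lemma~\ref{lem:basic}(1) complete the proof.
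\end{proof}

Without (a) or (b), both implications in Proposition~\ref{prop:flat} can fail. In the following example, the rings $k\Gamma$ and $\Lambda$ and the tensor product construction are due to Zhang \cite{Zhang}, who uses them to produce a Gorenstein projective module which is not Gorenstein flat. We add the fibre product $A_0$.

\begin{exm}\label{exm:counter}
Let $k=\mathbb{Q}$, and let $\Gamma$ be the direct sum of $\aleph_\omega$ copies of $\mathbb{Z}/2$. Denote by $\pi\colon k\Gamma\rightarrow k$ the augmentation. By \cite[Corollary~6.9]{DKLT}, as applied in \cite[Section~2]{Zhang}, we have
\begin{equation}\label{equ:vanish}
\Ext^n_{k\Gamma}(k,(k\Gamma)^{(J)})=0\quad\mbox{for all $n\geq 0$ and all sets $J$}.
\end{equation}
Set $B_0=k\Gamma\times k\Gamma$ and $A_0=\{(u,v)\in B_0\mid\pi(u)=\pi(v)\}$. Both rings are directed unions of finite dimensional reduced commutative algebras. So they are von Neumann regular, and all their modules are flat. We view $k$ as a quotient of $A_0$ via $\pi$. Then $B_0/A_0\simeq k$ as $A_0$-modules, and $B_0\otimes_{A_0}k\simeq k\times k$.

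Let $\Lambda=k[x,y]/(x,y)^2$, $A=\Lambda\otimes_kA_0$ and $B=\Lambda\otimes_kB_0$. There is an exact sequence of flat $A$-modules
\begin{equation}\label{equ:AB}
0\longrightarrow A\longrightarrow B\longrightarrow\Lambda\longrightarrow 0.
\end{equation}
Thus $B$ is a faithfully flat, module-finite, commutative $A$-algebra.

The radical and the top of $\Lambda^{(\mathbb{N})}$ are both isomorphic to $k^{(\mathbb{N})}$. So there is an acyclic complex $E$ of free $\Lambda$-modules with all cocycles isomorphic to $k^{(\mathbb{N})}$. Since $\Ext^1_\Lambda(k,\Lambda)\neq 0$, the complex $\Hom_\Lambda(E,\Lambda)$ has nonzero cohomology in every degree. Let $Q$ be a projective resolution of $k$ over $A_0$. Then $K=E\otimes_kQ$ is a complex of projective $A$-modules. It is acyclic, since $E$ is contractible over $k$. Set $X=Z^0(K)$.

The complex $Q'=B_0\otimes_{A_0}Q$ is a projective resolution of $k\times k$ over $B_0$. By (\ref{equ:vanish}), the complex $\Hom_{B_0}(Q',B_0^{(J)})$ is acyclic, and hence contractible over $k$. Therefore
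$$\Hom_B(B\otimes_AK,B^{(J)})\simeq\Hom_\Lambda\big(E,\;\Lambda\otimes_k\Hom_{B_0}(Q',B_0^{(J)})\big)$$
is acyclic for every set $J$. So $B\otimes_AK$ is totally acyclic, and $\Hom_A(K,B)$ is acyclic.

On the other hand, $k$ is flat over $A_0$. So $\Lambda\otimes_AK\simeq E\otimes_k(k\otimes_{A_0}Q)$ is homotopy equivalent to $E$. Hence $\Hom_A(K,\Lambda)$ has nonzero cohomology in every degree. By (\ref{equ:AB}), so does $\Hom_A(K,A)$. This gives $\Ext^i_A(X,A)\neq 0$ for all $i\geq 1$. We conclude that
$$\Gpd_A(X)=\infty,\quad\mbox{whereas $B\otimes_AX$ is a Gorenstein projective $B$-module.}$$

Ascent fails as well. View $\Lambda$ as a flat quotient of $B$ via the first factor of $B_0$. Then $B'=B\times\Lambda$ is faithfully flat over $B$, and $\Lambda$ is a projective $B'$-module. We have $\Ext^i_{B'}(B'\otimes_AX,\Lambda)\simeq\Ext^i_A(X,\Lambda)\neq 0$ for all $i\geq 1$. So the Gorenstein projective $B$-module $B\otimes_AX$ acquires infinite Gorenstein projective dimension over $B'$.
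\end{exm}

\appendix

\section{Descent of projectivity along a faithfully flat bimodule}

Raynaud and Gruson \cite{RG} proved that projectivity descends along faithfully flat homomorphisms of commutative rings. We check that their method applies to flat modules in the setting of Section~4. Neither (a) nor (b) is assumed here.

A module $H$ is \emph{Mittag-Leffler} if the canonical map $(\prod_iU_i)\otimes_RH\rightarrow\prod_i(U_i\otimes_RH)$ is injective for every family of right modules $U_i$. Projective modules have this property. We use two classical facts, both valid over any ring. Every countable subset of a flat Mittag-Leffler module lies in a countably generated projective pure submodule \cite[Seconde partie, \S\S 2.1--2.2]{RG}. Every projective module is a direct sum of countably generated modules \cite{Kap}.

\begin{lem}\label{lem:ML}
Let ${_SM_R}$ be a faithfully flat bimodule, and let $H$ be a flat $R$-module with $FH=M\otimes_RH$ projective. Then $H$ is Mittag-Leffler.
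\end{lem}

\begin{proof}
Given right $R$-modules $U_i$, set $V_i=U_i\otimes_RN$. By Lemma~\ref{lem:pure}, the product $\prod_iU_i$ embeds in $\prod_i(V_i\otimes_SM)\simeq(\prod_iV_i)\otimes_SM$. Since $H$ is flat and $FH$ is projective, both maps in
$$\Big(\prod_iU_i\Big)\otimes_RH\longrightarrow\Big(\prod_iV_i\Big)\otimes_SFH\longrightarrow\prod_i(V_i\otimes_SFH)$$
are injective. Their composite factors through the canonical map to $\prod_i(U_i\otimes_RH)$, which is therefore injective.
\end{proof}

\begin{prop}\label{prop:RG}
Let ${_SM_R}$ be a faithfully flat bimodule, and let $H$ be a flat $R$-module with $FH$ projective. Then $H$ is projective.
\end{prop}

\begin{proof}
Write $FH=\bigoplus_{j\in J}Q_j$ with each $Q_j$ countably generated. For $J'\subseteq J$, set $Q_{J'}=\bigoplus_{j\in J'}Q_j$. Call a submodule $H'\subseteq H$ \emph{good} if it is pure and $FH'=Q_{J'}$ for some $J'$. The union of a chain of good submodules is good.

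We claim that each element $x\in H$ lies in a good projective submodule. Since ${_SM}$ is finitely generated, $F$ preserves countably generated modules. Moreover, each element of $FH$ involves only finitely many elements of $H$. By Lemma~\ref{lem:ML}, we can thus choose countably generated pure submodules $H_0\subseteq H_1\subseteq\cdots$ of $H$ and countable subsets $J_n\subseteq J$ with $x\in H_0$ and
$$FH_n\subseteq Q_{J_n}\subseteq FH_{n+1}.$$
Their union is good and countably generated. It is flat, and it is Mittag-Leffler by Lemma~\ref{lem:ML}. So it is projective, which proves the claim.

Let $H'\neq H$ be good with $FH'=Q_{J'}$. Then $H/H'$ is flat and $F(H/H')\simeq Q_{J\setminus J'}$. The claim for $H/H'$ yields a good submodule $H''\supsetneq H'$ of $H$ with $H''/H'$ projective. By transfinite induction, $H$ is the union of a continuous chain of submodules which starts at zero and has projective successive quotients. Hence $H$ is isomorphic to the direct sum of these quotients.
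\end{proof}

\end{document}
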